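\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\mathrm{tr}\,}
\begin{document}
\title{$\pi a_1$-mixing in anomalous amplitudes: the solution at all momenta and quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We obtain in closed form the anomalous amplitudes $P\to\gamma^*\gamma^*$, $\gamma^*\to 3P$ and $2P\to 3P$, where $P$ is a pseudoscalar meson, in the Nambu--Jona-Lasinio (NJL) model with vector and axial-vector mesons. The result is exact at leading order in $1/N_c$: it holds at all momenta, for any quark masses and to all orders in $\pi a_1$-mixing. A single formula expresses the three amplitudes through convergent triangle, box and pentagon integrals and through quantities of the non-anomalous sector. No surface term is adjusted. The low energy theorem $F^\pi=ef_\pi^2F^{3\pi}$ is its value at the soft point. The formula determines the two surface parameters used so far for $\gamma\to3\pi$, gives the deviation from vector meson dominance (VMD) as a function of the momenta, and yields $\eta\to\pi^+\pi^-\gamma^*$ with no new constant.
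\end{abstract}

The Wess--Zumino--Witten (WZW) action \cite{WZW} fixes the amplitudes $\pi^0\to\gamma\gamma$, $\gamma\to3\pi$ and $K^+K^-\to3\pi$ at vanishing momenta in the chiral limit. For the first two this is the low energy theorem (LET) \cite{LET}
\begin{equation}\label{LET}
F^\pi=F^\pi_0\equiv\frac{N_ce^2}{12\pi^2f_\pi},\qquad
F^{3\pi}=F^{3\pi}_0\equiv\frac{N_ce}{12\pi^2f_\pi^3}.
\end{equation}
The anomaly does not fix the momentum dependence, which is governed mainly by spin-1 mesons and which is needed for any comparison with data. The NJL model generates these mesons from quark loops. In its VMD form, however, $\pi a_1$-mixing spoils the LET for $\gamma\to3\pi$ and $K^+K^-\to3\pi$ \cite{Wak89}.

Two remedies have been proposed. Osipov, Khalifa and Hiller \cite{OKH} describe $\gamma\to3\pi$ with two surface terms, $c$ and $b_2$. They take $c=0$ and use (\ref{LET}) to set $b_2=a+1/12$, where $a=m_\rho^2/(g_\rho^2f_\pi^2)=1.84$. The same method was recently applied to $\eta^{(\prime)}\to\pi^+\pi^-\gamma^{(*)}$, with a symmetry breaking parameter taken from the measured width \cite{VONP}. Both works keep only the leading derivative term of each quark loop. Earlier, Bijnens and Prades \cite{BP1} and Ruiz Arriola and Salcedo \cite{RAS} had shown that a unique local counterterm gives the model the anomaly of QCD, and hence all the LETs (see also \cite{Wak96}). Anomalous spin-1 couplings were derived at lowest order in derivatives in \cite{RAS,Prades}, and the three-point function $P\to\gamma^*\gamma^*$ was summed to all orders in \cite{BP2}. The momentum dependence of $\gamma\to3\pi$ has been studied in constituent quark models supplemented by vector mesons \cite{CQM}, and numerically with Dyson--Schwinger equations \cite{DSE}. To our knowledge the four- and five-point amplitudes of the anomaly-matched NJL model have not been obtained beyond the derivative expansion.

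Here we obtain them exactly, for any number of flavors and any quark masses. We take over the counterterm of \cite{BP1,RAS}. The new step is to remove the mixing from all quark loops by one chiral rotation, after which only three convergent graphs survive. The result is Eq.~(\ref{master}).

Let us first specify the model. We use anti-Hermitian $N\times N$ one-forms, with wedge products understood. The fields $L=V+A$ and $R=V-A$ are the total spin-1 fields seen by the quarks, and $\ell=v+\tilde a$, $r=v-\tilde a$ are the external sources. The spin-0 fields form the quark mass matrix $\Sigma$, whose vacuum value is $M=\mathrm{diag}(M_i)$, $M_i>0$. The bosonized action is $S=S_++S_-$, with
\begin{align}
S_+&=W_+[\Sigma,L,R]-\int\! d^4x\,\Big\{\mathcal U(\Sigma)+\frac1G\tr\big[(V-v)_\mu^2+(A-\tilde a)_\mu^2\big]\Big\},\label{Splus}\\
S_-&=W_-[\Sigma,L,R]+C .
\end{align}
Here $G$ is the spin-1 four-quark coupling, equal to $g_\rho^2/m_\rho^2$ in the notation of \cite{OKH}. The potential $\mathcal U$ contains the current quark masses and the spin-0 interactions, including the 't~Hooft term if desired. $W_+$ is the part of the quark determinant without the tensor $e_{\mu\nu\alpha\beta}$, regularized in any covariant way that respects local chiral symmetry, parity and charge conjugation. $W_-$ is the part with this tensor. As usual it carries no cutoff, and it is defined with conserved vector currents. At leading order in $1/N_c$ the amplitudes are the tree graphs of $S$.

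To write the counterterm $C$ we use the five-form
\begin{equation}
T(B_0,B_1)=3\int_0^1\! dt\,\tr\big[(B_1-B_0)\,\Omega_t^2\big],
\end{equation}
where $\Omega_t=dB_t+B_t^2$ and $B_t=(1-t)B_0+tB_1$. It is antisymmetric in $B_0,B_1$, it is invariant when both undergo the same gauge transformation, and $dT=\tr\Omega_1^3-\tr\Omega_0^3$. Bardeen's anomaly \cite{Bardeen}, in its integrated form \cite{Manes}, is the statement that
\begin{equation}\label{Wt}
\widetilde W=W_-[\Sigma,L,R]+K\int_5T(R,L),\qquad K=\pm\frac{iN_c}{24\pi^2},
\end{equation}
is invariant under local $U(N)_L\times U(N)_R$ transformations. The integral runs over a five-dimensional half-space bounded by space-time. The sign of $K$ depends on conventions and cancels in the ratios below. The counterterm is
\begin{equation}\label{C}
C=K\int_5\big[T(r,R)+T(R,L)+T(L,\ell)+T(\ell,r)\big].
\end{equation}
The integrand is closed, so $C$ is the space-time integral of a polynomial four-form. Moreover
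\begin{equation}\label{Sminus}
S_-+K\int_5T(r,\ell)=\widetilde W+K\int_5\big[T(r,R)+T(L,\ell)\big],
\end{equation}
and each term on the right is invariant. The anomaly of $S$ is therefore Bardeen's expression in the sources alone, as in QCD.

This requirement leaves no freedom \cite{BP1,RAS}, and we recall why. An ambiguity of a quark loop is a single flavor trace of dimension at most four, with $N$-independent coefficients. If it contains $e_{\mu\nu\alpha\beta}$ it is a four-form, with no room for $\Sigma$. The difference of two admissible counterterms is chirally invariant, so it splits into a left and a right part. With $\lambda=L-\ell$ and $\Omega=d\ell+\ell^2$, the forms $\tr\lambda^4$, $\tr\lambda^2D\lambda$, $\tr\Omega D\lambda$ and $\tr\Omega^2$ vanish or are exact, and $\tr D\lambda D\lambda$ reduces to $\tr\lambda^2\Omega$. Parity requires this last form to appear minus its right-handed partner, and that combination is odd under charge conjugation.

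We now set $\ell=r=v$. Assign weight one to each external on-shell pseudoscalar and weight two to $v$. The amplitudes $Pvv$, $PPPv$ and $PPPPP$ are then the terms of weight five. Each of their trees contains an odd number of vertices of $S_-$, and in fact exactly one. Indeed, three vertices occur only in the five-meson chain of cubic vertices. An end vertex of that chain has two external pseudoscalars, hence at most three independent four-vectors, and cannot contain $e_{\mu\nu\alpha\beta}$. The sum of all trees with one vertex of $S_-$ is $S_-$ evaluated on the perturbative solution of the field equations of $S_+$ \cite{BB}.

We shall need little of this solution. Since $S_+$ conserves intrinsic parity, pseudoscalar and axial-vector fields have odd weight, while scalar and vector fields have even weight. By Lorentz invariance the weight-one fields are of the form
\begin{equation}\label{w1}
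\Sigma=M+\{M,\phi\},\qquad A=-d\psi ,
\end{equation}
where $\phi$ and $\psi$ are anti-Hermitian superpositions of the external meson waves. The field $\psi$ describes the mixing. With $V$ taken at weight two, define
\begin{equation}\label{X}
\chi=\phi-\psi,\qquad X_t=(1-t)\,dv+t\,dV+t^2A^2,\qquad X=X_1 .
\end{equation}
We shall show that the weight-five part of the action is
\begin{equation}\label{master}
\boxed{\begin{aligned}
S_-^{(5)}=K\int\tr\Big[\,&6\,\chi XX\,I_3-8\,X\chi\,d\chi\,d\chi\,I_4+\tfrac{16}{5}\,\chi(d\chi)^4\,I_5\\
&+6\int_0^1\!dt\;\psi X_tX_t\Big].
\end{aligned}}
\end{equation}
The factors $I_n$ multiply each plane-wave and flavor component of the trace. They belong to a quark loop with $n$ vertices, ordered as in the trace:
\begin{equation}\label{In}
I_n=(n-1)!\int_{x_j\ge0}\! d^nx\;
\frac{\delta(1-\sum x_j)\,\big(\sum x_jM_j\big)\prod_\chi\bar M_\chi}
{\big[\sum x_jM_j^2-\sum_{i<j}x_ix_j(k_i-k_j)^2-i0\big]^{n-2}} .
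\end{equation}
Here $M_j$ and $k_j$ are the mass and momentum of the $j$-th quark line, so that $k_i-k_j$ is a sum of external momenta. $\bar M_\chi$ is the mean of the two masses that meet at a vertex $\chi$. For equal masses and zero momenta $I_n=1$.

To derive (\ref{master}) we start from (\ref{Sminus}), where now $T(r,\ell)=0$. Consider first $T(v,R)+T(L,v)$. Along both interpolating paths the curvature is $X_t$, up to terms of weight three. At weight one, $R-v=v-L=d\psi$. The weight-five part of the sum is thus $6\int_0^1dt\,\tr(d\psi X_t^2)$. Since $X_t$ is closed, Stokes' theorem gives the last term of (\ref{master}).

In $\widetilde W$ we use the invariance to make the rotation
\begin{equation}
\Sigma'=e^{-\psi}\Sigma e^{-\psi},\qquad L'=e^{-\psi}(d+L)e^{\psi},\qquad R'=e^{\psi}(d+R)e^{-\psi}.
\end{equation}
Expanding and using (\ref{w1}), we find $\Sigma'=M+\{M,\chi\}$ at weight one, and $A'$ starts at weight three. At weight two,
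\begin{equation}
V'=V+\tfrac12[\psi,d\psi],\qquad dV'=dV+d\psi\,d\psi=X .
\end{equation}
Hence $T(R',L')$ has weight at least seven, and only $W_-[\Sigma',L',R']$ remains.

A quark loop with $n$ legs, $j$ of which have spin one, depends on $n-1$ momenta and $j$ polarizations. It can contain $e_{\mu\nu\alpha\beta}$ only if $n+j\ge5$. After the rotation every spin-1 leg has weight at least two, so the loop has weight at least $n+j$. At weight five we must therefore have $n+j=5$, with every spin-0 leg equal to $\chi$ and every spin-1 leg equal to $V'$. This leaves the triangle $\chi V'V'$, the box $V'\chi\chi\chi$ and the pentagon $\chi^5$. All other components of the solution, including those due to scalar and $a_1$ exchange, drop out. The three surviving graphs contain $\Sigma'$, so the local subtractions in $W_-$ do not affect them.

After the matrices $\gamma_5$ are brought together, the Dirac traces of these graphs read
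\begin{align*}
&\tr\big[(\hat k_0+M_0)\gamma^\mu(\hat k_1+M_1)\gamma^\nu(\hat k_2+M_2)\gamma_5\big],\\
&\tr\big[\gamma^\mu(\hat k_0+M_0)(M_1-\hat k_1)(\hat k_2+M_2)(M_3-\hat k_3)\gamma_5\big],\\
&\tr\big[(M_0-\hat k_0)(\hat k_1+M_1)(M_2-\hat k_2)(\hat k_3+M_3)(M_4-\hat k_4)\gamma_5\big].
\end{align*}
Only terms with exactly one mass contribute. Each trace is a constant times $\sum_j(-1)^jM_j\,e_j(k)$, where $e_j(k)$ is the Levi-Civita tensor contracted with the polarizations and with all of $k_0,\dots,k_{n-1}$ except $k_j$. This is at most linear in the loop momentum, so the integrals converge. Introduce Feynman parameters and write $k_j=k+u_j$ with $\sum x_ju_j=0$. The term linear in $k$ integrates to zero, and the constraint on the $u_j$ gives
\begin{equation}
(-1)^je_j(u)=x_j\;e(\mbox{polarizations},\,u_1-u_0,\dots,u_{n-1}-u_0).
\end{equation}
The tensor on the right is that of the corresponding WZW vertex, and it contains $V'$ only through $dV'=X$. Each vertex $\chi$ supplies a factor $2\bar M_\chi$. The integral over $k$ then produces (\ref{In}), times a constant independent of masses and momenta.

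The three constants follow from the case of equal masses and small momenta. Apply (\ref{Wt}) to $\Sigma'=Me^{2\chi}$, $L'=R'=V'$, and rotate by $\chi$. The rotated determinant has a constant mass and no four-form term, because the only candidates allowed by parity and vector gauge invariance, $\tr A^2DA$ and $\tr(dV+V^2)DA$, are exact. What remains is the five-form $T$ of the rotated fields. The curvature along its path is $X-(1-y^2)d\chi\,d\chi$ with $-1\le y\le1$, and we obtain
\begin{align}\label{norm}
&6K\int_0^1\!dy\int\tr\chi\big[X-(1-y^2)d\chi\,d\chi\big]^2\nonumber\\
&\qquad=K\int\tr\big[6\chi XX-8X\chi\,d\chi\,d\chi+\tfrac{16}5\chi(d\chi)^4\big].
\end{align}
This completes the derivation of (\ref{master}).

The fields in (\ref{master}) are fixed by the non-anomalous sector. The sources enter $S_+$ only through the last term of (\ref{Splus}), so $V-v$ and $A-\tilde a$ are proportional to the currents. Thus $\psi$ is given by the decay constants, and $dV$ by the vector two-point function and the $P$-wave form factors of meson pairs. This holds for any quark masses and any flavor of $v$. Equation (\ref{master}) therefore also covers $\gamma K\to K\pi$ and the anomalous form factor of $K_{e4}$ decay.

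For a degenerate multiplet $\pi=\pi^i\tau_i$, the decay constant and the vector form factor $F(s)$, with $F(0)=1$, are defined by the on-shell variation
\[
\delta S_+=\int d^4x\,\tr\big\{-if_\pi\,\partial_\mu\pi\,\delta\tilde a^\mu+\tfrac12F\,[\pi,\partial_\mu\pi]\,\delta v^\mu\big\}.
\]
Put $\varpi=i\pi/2f_\pi$ and $w=d\varpi\,d\varpi$. Comparison with (\ref{Splus}) gives
\begin{align}
&\psi=\kappa\varpi,\qquad \chi=g\varpi,\qquad \kappa=Gf_\pi^2=1/a,\nonumber\\
&dV=D(q^2)\,dv-2\kappa F(s)\,w,\qquad X=D(q^2)\,dv-E(s)\,w,\label{inputs}
\end{align}
where $E=2\kappa F-\kappa^2$. The function $D(q^2)$, with $D(0)=1$, is the photon-to-vector-meson transition factor; in the VMD approximation $D=m_\rho^2/(m_\rho^2-q^2)$. The constant $g$ is fixed by the pseudoscalar pion-quark coupling, $g_{\pi qq}=(g+\kappa)M/f_\pi$. In the chiral limit the Goldberger--Treiman relation gives $g=1-\kappa$, the axial coupling of the quark. The regularization of $W_+$ enters only through $M$, $f_\pi$, $g$, $D$ and $F$.

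The LETs now follow at once. At the soft point of the chiral limit $I_n=D=F=1$, and $X_t=dv-(1-x^2)w$ with $x=1-\kappa t$. The bracket in (\ref{norm}) has the same form with $x=gy$. Therefore
\begin{equation}\label{soft}
S_-^{(5)}=6K\Big(\int_0^g\!dx+\int_g^1\!dx\Big)\int\tr\varpi\big[dv-(1-x^2)w\big]^2 .
\end{equation}
The quark loops supply the first interval and the local term supplies the second. The sum is the WZW action for every $\kappa$, as it must be \cite{BP1,RAS}.

At general momenta we insert (\ref{inputs}) into (\ref{master}), do the $t$-integral, and divide by the corresponding term of (\ref{soft}). We assume isospin symmetry but keep the meson masses. For $\pi^0\to\gamma^*\gamma^*$, with $D_i=D(q_i^2)$,
\begin{equation}\label{pgg}
\frac{F^\pi}{F_0^\pi}=gD_1D_2\,I_3(q_1^2,q_2^2)+\kappa\Big[\frac{1+D_1D_2}{3}+\frac{D_1+D_2}{6}\Big].
\end{equation}
For $\gamma^*(q)\to\pi^+\pi^0\pi^-$ let $s_k=(q-p_k)^2$, $k=+,0,-$. Let $\bar F$ be the mean of the three $F(s_k)$, and $\bar I_4$ the mean of $I_4$ over the orderings of the pions. Then
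\begin{align}\label{g3p}
\frac{F^{3\pi}}{F_0^{3\pi}}={}&D(q^2)\Big[g^3\bar I_4+\frac g2\sum_kE(s_k)\,I_3(q^2,s_k)+\kappa^2\bar F-\frac38\kappa^3\Big]\nonumber\\
&+\frac12\kappa^2\bar F-\frac18\kappa^3 .
\end{align}
The second line is the exact deviation from VMD. It contains the $\rho$ poles, and hence a direct $\gamma\rho\pi$ vertex as well as a contact term.

For $\eta\to\pi^+\pi^-\gamma^*$ only $u$ and $d$ quarks run in the loop. In that flavor block write $\chi=ig_\eta\eta/2f_\pi$ and $\psi=i\kappa_\eta\eta/2f_\pi$. These two constants are components of the $\eta$ wave function, $\eta$--$\eta'$ mixing included, and follow from the quadratic part of $S_+$. An $\eta\pi$ pair contributes neither to $dV$, by $G$-parity, nor to $A^2$, since one-forms anticommute. With $s=(p_++p_-)^2$ we find
\begin{align}\label{eta}
\frac{F^{\eta}}{F_0^{3\pi}}={}&g_\eta D(q^2)\Big[g^2I_4^\eta+\frac32E(s)\,I_3(q^2,s)\Big]\nonumber\\
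&+\kappa_\eta\Big[\frac{1+2D(q^2)}{2}\,\kappa F(s)-\frac{1+3D(q^2)}{8}\,\kappa^2\Big].
\end{align}
Here $I_4^\eta=I_4(\eta,+,-)-I_4(+,\eta,-)+I_4(+,-,\eta)$, and the third leg of $I_3$ carries $m_\eta^2$.

For five mesons of a degenerate multiplet, the WZW vertex with flavor order $12345$ is multiplied by
\begin{align}\label{five}
F^{5}=g^5I_5+\frac38\kappa^5+\sum_{\rm cyclic}\Big[&\frac12g^3E_{12}\,I_4(12,3,4,5)+\frac38gE_{12}E_{34}\,I_3(12,34,5)\nonumber\\
&+\frac12\kappa^3F_{12}F_{34}-\frac38\kappa^4F_{12}\Big].
\end{align}
The subscripts of $E$ and $F$ denote the invariant $s_{ij}=(p_i+p_j)^2$, and the arguments of $I_n$ list the mesons entering at each vertex.

Let us compare with the surface term treatment. If we put $I_n=1$ and $g=1-\kappa$, the square bracket in (\ref{g3p}) becomes
\begin{equation}
\Big(1-\frac3a+\frac3{2a^2}+\frac1{8a^3}\Big)+\Big(1-\frac2{3a}\Big)\sum_k\frac{F(s_k)}{a}.
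\end{equation}
The first parenthesis reproduces all four box coefficients of \cite{OKH}. There the factor in front of the sum is $1-c/2a$, and the non-VMD term is $-3b_2/2a^3$. Consequently
\begin{equation}\label{cb}
c=\frac43,\qquad b_2=\frac1{12}-\frac a3\,\bar F .
\end{equation}
The LET for $\gamma\to3\pi$ alone requires only $b_2=a(1-c)+1/12$ at the soft point. This is satisfied both by (\ref{cb}) and by the choice $c=0$, $b_2=a+1/12$ of \cite{OKH}.

The five-meson amplitude distinguishes the two choices. Changing $c$ in a flavor-symmetric way amounts to adding $(4-3c)K\int\tr\psi\,dV\,dV$ to (\ref{master}), whereas $b_2$ multiplies a vertex with a photon. At the soft point one then has
\begin{equation}
F^5=1+\frac{5\,(4-3c)}{4a^3}.
\end{equation}
Thus $c=0$ violates the LET for $K^+K^-\to3\pi$ by $5/a^3\simeq80\%$, for any $b_2$. The value $c=0$ was inferred in \cite{OKH} from the weights $3/2$ and $-1/2$ of the pole and contact terms \cite{Cohen}. These weights are not forced by chiral symmetry in the present model, since (\ref{g3p}) comes from an action that obeys all the chiral Ward identities. Note also that the choice between ordinary and covariant diagonalization played no role above. The two differ by a term of weight three in $A$, which does not enter (\ref{master}).

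There is a similar check on (\ref{eta}). Take $I_n=D=F=1$, $g=1-\kappa$, $\kappa_\eta=c_\eta/a_\eta$ and $g_\eta=c_\eta-\kappa_\eta$, where $c_\eta$ and $a_\eta$ are the mixing constants of \cite{VONP}. Then (\ref{eta}) equals $c_\eta[1+(1/a-1/a_\eta)(1-1/2a)]$. This is the value at $s=0$ that Eq.~(54) of \cite{VONP} takes once its surface parameter has been tuned.

The first corrections to the LETs are now explicit. In the chiral limit,
\[
I_n=1+\frac{n-2}{n(n+1)M^2}\sum_{i<j}(k_i-k_j)^2+\dots
\]
Let $D'$ and $F'$ be the slopes of $D$ and $F$ at the origin. To first order, (\ref{pgg}), (\ref{g3p}) and (\ref{five}) are $1+\lambda_\pi(q_1^2+q_2^2)$, $1+\lambda_{3\pi}q^2$ and $1+\lambda_5\sum_is_{i,i+1}$. For a real photon and $U(3)$ symmetry, (\ref{eta}) is proportional to $F(s)(1+\alpha s)$. We find
\begin{align}
\lambda_\pi&=\frac{1+g}{2}D'+\frac{g}{12M^2},\\
\lambda_{3\pi}&=\frac{(1+g)(5-g^2)}{8}D'+\frac{1-g^2}{2}F'+\frac{g}{6M^2},\\
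\lambda_5&=\frac{(1-g^2)(5-g^2)}{8}F'+\frac{g(5+2g^2+g^4)}{80M^2},\\
\alpha&=\frac{1-3g^2}{2}F'+\frac{g(5+3g^2)}{40M^2}.
\end{align}
The quark mass cancels between the first two. This extends the relation between $F^\pi$ and $F^{3\pi}$ to the next order within the model:
\begin{equation}
\lambda_{3\pi}-2\lambda_\pi=\frac{1-g^2}{2}F'-\frac{(1+g)(3+g^2)}{8}D' .
\end{equation}
Our $\lambda_\pi$ exceeds the slope $g(D'+1/12M^2)$ of \cite{BP2} by $\kappa D'/2$. The difference comes from the local vertex $\tr\psi\{dv,d(V-v)\}$. The Ward identities of the three-point function leave its coefficient free, while the non-Abelian counterterm (\ref{C}) fixes it.

As an illustration, take $a=1.84$, $M=280$~MeV, $D'=1/m_\rho^2$, and $F'=1.86~\mbox{GeV}^{-2}$ from the pion charge radius. Then $\lambda_\pi\simeq1.7$, $\lambda_{3\pi}\simeq3.2$ and $\alpha\simeq1.2$, in GeV$^{-2}$. KLOE finds $\alpha=1.32\pm0.08\,(\mbox{stat})~\mbox{GeV}^{-2}$ \cite{KLOE}. This comparison is only indicative, since ours is a slope at the origin in the chiral limit. The exact amplitudes also inherit the quark-antiquark thresholds of the model, and should be compared with data below them. For this reason we have not evaluated the $\omega\to3\pi$ width, which was used in \cite{OKH} as a further argument for $c=0$. That estimate sets $I_n=1$, an approximation which is not controlled at $q^2=m_\omega^2$, and we leave open whether the model reproduces this width.

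Thus the effect of $\pi a_1$-mixing on the three families of anomalous amplitudes is known exactly. In the quark loops it replaces $\phi$ by $\phi-\psi$ and $dV$ by $dV+A^2$, and everything else is contained in the last term of (\ref{master}).

\end{document}
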